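\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Hel}{\mathsf{Hel}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Ki}{\mathsf{K}}

\title{The iteration complexity of coarse correlated equilibrium\\ in normal-form games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many iterations do polynomial-time players need to reach an approximate coarse correlated equilibrium (CCE) of a normal-form game with $n$ actions each? Multiplicative weights needs $O(\log n)$. With three or more players nothing better was known, even for players who know the whole game. We show that for such players the answer is $\sqrt{\log n}$, up to $\poly(\log\log n)$ factors.

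For the lower bound, we assume the ETH and PCP conjectures for $\PPAD$. We prove that for an absolute constant $\eps>0$, no polynomial-time algorithm finds an $\eps$-CCE that is a mixture of $\sqrt{\log n}/\poly(\log\log n)$ product distributions. The hard games have $(\log n)^{O(\log\log n)}$ players.

For the upper bound, we give a randomized polynomial-time algorithm that finds an $\eps$-CCE that is a mixture of $O(\sqrt{\log n}/\eps^{3/2})$ product distributions, in every game with at most $n$ players. In particular, multiplicative weights is not optimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

If the players of a game have small external regret after $T$ iterations, then their average play is an approximate coarse correlated equilibrium (CCE). This CCE has {\em rank} $T$, meaning that it is a mixture of $T$ product distributions.\footnote{Much of the literature says ``$T$-sparse''. We use the term of \cite{PR24}. Definitions appear in Section~\ref{sec:pre}.} Rank $1$ is a Nash equilibrium, which is intractable even at constant accuracy under standard conjectures \cite{Rub16}. At the other end, multiplicative weights update (MWU) \cite{LW94} reaches rank $O(\log n/\eps^2)$ in a game with $n$ actions per player.

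Anagnostides, Kalavasis, Sandholm and Zampetakis \cite{AKSZ24,AKS24a,AKS24b} asked where tractability begins: how many iterations do computationally efficient players need in a normal-form game? They posed the question for players who know the game in advance and may coordinate, so it asks for the least rank of an $\eps$-CCE that can be found in polynomial time. Chen, Daskalakis, Farina, Golowich and Platanos \cite{CDF+26} recently showed that rank $O(1/\eps)$ suffices for two players. For three or more players they proved hardness when $\eps$ vanishes with the size of the game. At constant $\eps$, their Table~1 lists the $O(\log n)$ of MWU as the upper bound and leaves even constant rank open.

We determine the dependence on $n$ at constant accuracy.

\paragraph{A lower bound for normal-form games}
Peng and Rubinstein \cite{PR24} proved a near-tight lower bound for extensive-form games. They repeat a hard Bayesian game, so that a deviating player can learn which component of the mixture it faces. We carry this idea to games given by explicit payoff tables. Our assumption (Hypothesis~\ref{hyp}) combines the ETH and PCP conjectures for $\PPAD$ of \cite{BPR16}.

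\begin{theorem}
\label{thm:lb}
Assume Hypothesis~\ref{hyp}. There are constants $\eps,C>0$ such that no randomized polynomial-time algorithm finds an $\eps$-CCE of rank $\sqrt{\log n}/(\log\log n)^{C}$ in $n$-action normal-form games. This holds already for games with $(\log n)^{O(\log\log n)}$ players.
\end{theorem}

Hence any learning dynamics with polynomial-time updates, decentralized or not, needs more than this many iterations.

\paragraph{An algorithm that beats multiplicative weights}
The square root is not a loss in the reduction.

\begin{theorem}
\label{thm:ub}
Let $k\le n$ and $4(\ln n)^{-1/3}\le\eps\le1$. Given a $k$-player, $n$-action game, a randomized algorithm finds an $\eps$-CCE that is a uniform mixture of $\lceil 4\sqrt{\ln n}/\eps^{3/2}\rceil$ product distributions. Its expected running time is polynomial in the size of the game.
\end{theorem}

Theorem~\ref{thm:ub} is unconditional. It also shows that no hardness result for low-rank CCE can prove MWU optimal at constant accuracy.

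The two theorems match for games with at most $n$ players, and they leave two questions open. The algorithm improves on MWU already for three players, but the lower bound uses a growing number of players, so we do not determine the exponent for a fixed $k\ge3$. Also, the algorithm reads all payoff tables, and we do not know an uncoupled version.

\subsection{A brief overview of our approach}

\subsubsection{Lower bound for normal-form game}

\paragraph{Previous approach}
The reduction of \cite{PR24}, which builds on \cite{FGK23,AKSZ24}, has two ingredients that we keep.
\begin{description}
\item[Learning the component] A mixture of $T$ components hides only $\log T$ bits. If the hard game is repeated $O(\log T)$ times, then in most repetitions the past reveals what the current component is about to do.
\item[Kibitzer] Following \cite{BCI+10}, a player is scored against a rival who proposes another action. The game becomes zero-sum. So if everyone has a deviation that earns at least about zero, and someone can earn noticeably more, the distribution is not a CCE.
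\end{description}
In normal form, an action must describe a whole strategy of the repeated game, with one entry per history. This makes the payoff table far too large. The alternative in \cite{CDF+26} lets an action describe a single transcript, and pays for it in accuracy.

\paragraph{Our approach}
We start from a polymatrix game on $m$ vertices that needs time about $2^m$. The actions of all our players together must then have noticeably fewer than $m$ bits.

First, we use a many-player form of birthday repetition \cite{AIM14,BPR16}. A player owns a block of about $\rho\times\rho$ vertices, and a {\em move} assigns bits to just one row of the block. With constant probability, that row is adjacent to a row chosen by someone else. There are about $m/\rho^2$ players per repetition.

Second, an action lists one move per {\em component}, rather than one per history, together with a maximum-likelihood rule that selects among them. This takes about $T\rho$ bits per player and $mT/\rho$ bits in total. We can therefore take $\rho\approx T$, which gives $\log n\approx T^2$.

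Third, we abandon the public history. It would act as a correlating device, and a list of $T$ moves cannot answer all of its outcomes. Instead, each player watches its own random set of earlier players. There are so many players that the chains of observation behind different moves do not meet. Given the component, the moves that enter a payoff are then independent, so the component is all there is to learn. Different players may now guess different components. A ball-growing argument shows that their guesses have nearly the same distribution. It takes the place of Vovk's aggregation lemma \cite{Vov90} in \cite{PR24}.

\subsubsection{Algorithm for normal-form game}

We run MWU with a very large learning rate $\eta$. In each iteration we look for a profile that is a soft best response to itself under the current weights, as in clairvoyant MWU \cite{PSS22}. About $(\log n)/\eta$ such iterations suffice. For large $\eta$, finding the profile is a genuine fixed-point problem. However, the solution has density at most $e^\eta$ with respect to the current weights. As with smooth Nash equilibria \cite{DGHS24}, it can be approximated by $O(\eta)$ samples per player, each taken from a random pool of about $e^\eta$ actions. Exhaustive search costs $e^{O(k\eta^2)}$, which is polynomial in $n^k$ up to $\eta\approx\sqrt{\log n}$.

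\subsection{Related work}

\paragraph{Learning in games}
Optimistic and clairvoyant variants of MWU improve the dependence on $\eps$ \cite{SALS15,DFG21,PSS22}, but their bounds are at least linear in $\log n$. The closest algorithmic work to ours is \cite{DGHS24}, from which we take the idea of searching within a small random pool. That work competes only with smooth deviations, whereas we chain such steps to compete with all deviations. Sparse sampling of equilibria goes back to \cite{Alt94,LMM03,BBP14}. The support size of an equilibrium is a different measure from its rank; see \cite{SJFR26}.

\paragraph{Lower bounds for low-rank equilibria}
These were first proved for Markov games \cite{FGK23}, and then for extensive-form games \cite{AKSZ24,PR24}. For normal-form games, \cite{AKSZ24} bound the speed of MWU and its optimistic variant, \cite{AKS24a} prove hardness under a welfare constraint, and \cite{AKS24b} prove Sum-of-Squares lower bounds for correlated equilibria. The closest lower bound is that of \cite{CDF+26}. It holds for three players and rank $\exp((\log N)^a)$, where $N$ is the size of the game, but needs accuracy $\exp(-(\log N)^b)$ for constants $0<a<b<1$. Our side game for keeping rows uniform is in the style of \cite{Alt94,BPR16}. Ball growing \cite{LR99} and samplers \cite{Zuc97} are standard tools.

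\section{Preliminary}
\label{sec:pre}

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. For a finite set $X$, $\E_{x\in X}$ is the uniform average. $\TV$ is total variation distance.

\subsection{Normal-form game}

A $k$-player, $n$-action game is given by tables $u_i:[n]^k\to[0,1]$ for $i\in[k]$, which we extend to distributions by taking expectations. Polynomial time means polynomial in the length of these tables, which have $kn^k$ entries.

\begin{definition}[CCE and rank]
A distribution $\mu$ on $[n]^k$ is an $\eps$-CCE if $u_i(a,\mu_{-i})\le u_i(\mu)+\eps$ for all players $i$ and actions $a$. It has rank $T$ if it is given as $\mu=\sum_{t\in[T]}w_t\mu^{(t)}$, where $w$ is a probability vector and each {\em component} $\mu^{(t)}$ is a product distribution.
\end{definition}

The CCE inequality extends by linearity to a random action $a$ that is independent of $\mu$.

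\subsection{Useful tools}

\paragraph{Hellinger distance}
For distributions $P,P'$ on a finite set, let
\[
\Hel^2(P,P')=1-\sum_z\sqrt{P(z)P'(z)}=\tfrac12\big\|\sqrt P-\sqrt{P'}\big\|_2^2 .
\]
We use the standard inequality $\TV\le\sqrt2\,\Hel$.

\paragraph{The complexity of polymatrix games}
A binary polymatrix game of degree $\Delta$ has a graph on $m$ vertices with maximum degree $\Delta$, and a matrix $M_{vu}:\{0,1\}^2\to[0,1]$ for each ordered pair of adjacent vertices $v\sim u$. A profile $x\in[0,1]^m$ gives each vertex's probability of playing $1$. Extending $M_{vu}$ bilinearly, define
\[
U_v(b,x)=\frac1\Delta\sum_{u\sim v}M_{vu}(b,x_u),\qquad
\reg(x)=\E_{v\in[m]}\Big[\max_{b\in\{0,1\}}U_v(b,x)-U_v(x_v,x)\Big].
\]

\begin{hypothesis}[after \cite{BPR16}]
\label{hyp}
There are a constant $\gamma\in(0,1)$ and integers $\Delta,c\ge1$ such that no randomized algorithm running in time $2^{O(m/\log^cm)}$ finds a profile with $\reg(x)\le\gamma$ in every binary polymatrix game of degree $\Delta$.
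\end{hypothesis}

If $\reg(x)\le\gamma$, then all but a $\sqrt\gamma$ fraction of the vertices $\sqrt\gamma$-best respond, so $x$ is a weak approximate Nash equilibrium in the sense of \cite{BPR16}. The hypothesis is thus the combination of the two conjectures of that paper, stated for randomized algorithms: {\sc End-of-Line} needs time $2^{\tilde\Omega(m)}$, and it reduces to finding such equilibria with quasilinear blow-up. A proof of the second conjecture has been announced \cite{OAI26} (see \cite{ADF+26}); we do not use it.

\section{Lower bound for normal-form game}
\label{sec:lower}

Fix a polymatrix game as in Hypothesis~\ref{hyp}, with $m$ sufficiently large. We build a normal-form game $\Gamma$ such that every $\eps$-CCE of $\Gamma$ of rank $T$ yields a profile with small regret.

\subsection{Construction}

\paragraph{Parameters}
The constants are $\theta=1/\lceil4/\gamma\rceil\le1/4$, $\zeta=\theta^2/512$ and $\eps=\theta^2/100$. The other parameters are
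\begin{align*}
T&=\big\lfloor2^{(\zeta/4)\sqrt{\log m}}\big\rfloor, & L&=T\lceil\log m\rceil^{c+4}, & \rho&=\Delta L/\theta, & H&=\lceil\zeta^{-2}\ln T\rceil,\\
\sigma&=\frac{\zeta}{2H}, & s&=\Big\lceil\frac{16\ln(T/\zeta)}{\sigma^4}\Big\rceil, & W&=\Big\lceil\frac{48Ts}{\zeta\sigma^2}\Big\rceil, & Q&=\Big\lceil2\rho\Big(\frac{16H}{\sigma^4}\Big)^2\Big\rceil .
\end{align*}
Note that $\log m=\Theta(\log^2T)$, $H=O(\log T)$ and $s=O(\log^5T)$. Each of $L,\rho,W,Q$ is at most $T\cdot\poly(\log T)$.

Add fewer than $\rho L$ isolated vertices so that $\rho L$ divides $m$. This changes $m$ and $\reg$ by factors $1\pm o(1)$, so it suffices to find a profile with $\reg(x)\le2\theta\le\gamma/2$.

Let $J=m/(\rho L)$, and identify the vertices with $[J]\times[\rho]\times[L]$ through a uniformly random bijection. Vertex $(j,r,\ell)$ lies in {\em block} $j$, {\em row} $r$ and {\em position} $\ell$.

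\paragraph{Gadget}
For each repetition $h\in[H]$ and block $j\in[J]$ there is a {\em pair} $(h,j)$ of players: Alice $(h,j,\Al)$ and the Kibitzer $(h,j,\Ki)$. Let $\cP_h$ be the set of the $2J$ players of repetition $h$, and let $\bar\imath$ be the partner of player $i$. Every player makes a {\em move} $(r,\beta,S)$, which consists of a row $r\in[\rho]$, bits $\beta\in\{0,1\}^L$ for that row, and a guess $S\subseteq[\rho]$ at the partner's row.

In repetition $h$, a vertex $u=(j',r',\ell')$ is {\em covered} if Alice $(h,j',\Al)$ chooses row $r'$. In that case $z_u$ denotes her $\ell'$-th bit. The value of $(r,\beta)$ for the pair $(h,j)$ is
\[
\val(r,\beta)=\min\Big\{1,\ \sum_{\ell\in[L]}\ \sum_{\substack{u\sim(j,r,\ell)\\ u\text{ covered}}}M_{(j,r,\ell)u}(\beta_\ell,z_u)\Big\}.
\]
If $i$ moves $(r,\beta,S)$ and $\bar\imath$ moves $(\bar r,\bar\beta,\bar S)$, then the {\em score} of $i$ is
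\begin{equation}
\label{eq:score}
F_i=\frac{\val(r,\beta)-\val(\bar r,\bar\beta)}4+\Big(\mathbf 1[\bar r\in S]-\frac{|S|}\rho\Big)-\Big(\mathbf 1[r\in\bar S]-\frac{|\bar S|}\rho\Big).
\end{equation}
We have $|F_i|\le3$ and $F_i+F_{\bar\imath}=0$. The utility of $i$ is $(F_i+3)/6$.

\paragraph{Final construction}
For each player $i\in\cP_h$, each $\nu<h$ and each $q\in[s]$, fix a {\em watch list} $\Lambda_{i,\nu,q}$ of $W$ players drawn independently and uniformly from $\cP_\nu$. A {\em probe} is a pair $(i',\ell)$ of a player and a position. Its {\em signal} is $(r,\beta_\ell)\in\Sigma:=[\rho]\times\{0,1\}$, where $(r,\beta,S)$ is the move of $i'$.

An action of $i\in\cP_h$ specifies
\begin{itemize}
\item for each $\nu<h$ and $q\in[s]$, a probe whose player is an entry of $\Lambda_{i,\nu,q}$;
\item for each $\tau\in[T]$, $\nu<h$ and $q\in[s]$, a table $\phi_{\tau,\nu,q}:\Sigma\to[Q+1]$;
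\item for each $\tau\in[T]$, a move $o_\tau$.
\end{itemize}
An action profile determines the moves in the order $h=1,\dots,H$. Player $i$ receives the signals $Z_{\nu,q}$ of its probes and makes the move $o_{\hat\tau}$, where $\hat\tau$ is the smallest maximizer of $\prod_{\nu,q}\phi_{\tau,\nu,q}(Z_{\nu,q})$. Duplicating actions if needed, all players have the same number $n$ of actions. This defines $\Gamma$. Observe that the action of $i\in\cP_h$ has no effect on any other move in repetitions $1,\dots,h$.

We call the pair $(h,j)$ {\em regular} if both of the following hold.
\begin{enumerate}
\item[(R1)] The edges at the vertices of block $j$ lead to pairwise distinct blocks, none of which is $j$.
\item[(R2)] Take as roots the two players of $(h,j)$ and the Alices of repetition $h$ in the blocks adjacent to $j$. Recursively give each player, as children, all entries of all its watch lists. No player occurs twice in the resulting forest.
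\end{enumerate}
The move of a player depends only on the actions in its subtree. So under a product distribution, the roots of a regular pair move independently, and so do the children of any one root.

\begin{lemma}[Random wiring]
\label{lem:wiring}
With probability $1-o(1)$, both of the following hold.
\begin{enumerate}
\item[(a)] All but a $\zeta$ fraction of the pairs are regular.
\item[(b)] For all $\nu<h$, $q\in[s]$ and $f:\cP_\nu\to[0,1]$ with mean at least $\sigma^2$, the average of $f$ over $\Lambda_{i,\nu,q}$ is at least $\sigma^4/8$ for all but a $\zeta/(Ts)$ fraction of the players $i\in\cP_h$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{sec:app}. From now on we assume (a) and (b).

\paragraph{Notation}
Let $\mu=\sum_{t\in[T]}w_t\mu^{(t)}$ be an $\eps$-CCE of $\Gamma$. Under $\mu^{(t)}$, let $P^{(t)}_{i,\ell}$ be the law of the signal of the probe $(i,\ell)$, and let $\pi^{(t)}_i$ be the law of the row of $i$. Each component $t$ and repetition $h$ define a profile $x^{(t,h)}$ of the polymatrix game:
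\begin{equation}
\label{eq:profile}
x^{(t,h)}_{(j,r,\ell)}=\min\Big\{1,\ \rho\cdot P^{(t)}_{(h,j,\Al),\ell}(r,1)\Big\}.
\end{equation}
We compare components by the pseudometrics
\[
d_h(t,t')=\Big(\E_{i\in\cP_h}\E_{\ell\in[L]}\Hel^2\big(P^{(t)}_{i,\ell},P^{(t')}_{i,\ell}\big)\Big)^{1/2},\qquad D_h=\max_{\nu\le h}d_\nu,\qquad D_0=0,
\]
and define two families of balls:
\[
B_h(t)=\{t':D_h(t,t')\le2\sigma(H-h)\},\qquad N_h(\tau)=\{t':D_{h-1}(\tau,t')\le2\sigma(H-h)+\sigma\}.
\]
Then $[T]=B_0(t)\supseteq B_1(t)\supseteq\dots\supseteq B_H(t)\ni t$. Every $t'\in B_h(t)$ satisfies $d_h(t,t')\le\zeta$.

\subsection{Analysis of the deviation}

Let $i$ be a player of the pair $(h,j)$. For a component $t'$ and a row $r$, let $o_i(t',r)$ be the move $(r,\beta,S)$ with
\[
\beta_\ell\in\arg\max_{b\in\{0,1\}}U_{(j,r,\ell)}\big(b,x^{(t',h)}\big),\qquad S=\big\{\bar r:\pi^{(t')}_{\bar\imath}(\bar r)>1/\rho\big\}.
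\]
This is the move that $i$ would make on row $r$ if it knew the component to be $t'$. Algorithm~\ref{algo:dev} defines a random action $a_i^\dagger$ that first guesses the component and then makes such a move.

\begin{algorithm}[!htbp]
\caption{Deviation $a^\dagger_i$ of player $i\in\cP_h$ (used only in the analysis)}
\label{algo:dev}
\begin{algorithmic}[1]
\For{$\nu<h$ and $q\in[s]$}
\State Choose the probe $(i',\ell)$ uniformly from $\Lambda_{i,\nu,q}\times[L]$
\State Set $\phi_{\tau,\nu,q}(z)=\lfloor Q\cdot P^{(\tau)}_{i',\ell}(z)\rfloor+1$ for all $\tau\in[T]$ and $z\in\Sigma$
\EndFor
\State Choose $r\in[\rho]$ uniformly
\For{$\tau\in[T]$}
\State Choose $\tau^*\in N_h(\tau)$ uniformly and set $o_\tau=o_i(\tau^*,r)$ \Comment{all choices are independent}
\EndFor
\end{algorithmic}
\end{algorithm}

We first show that the guess agrees with the true component on the past.

\begin{lemma}[Learning the past]
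\label{lem:learn}
Fix $t$ and $h$. All but a $\zeta$ fraction of the players $i\in\cP_h$ have the following property. If the pair of $i$ is regular, then under $a_i^\dagger\times\mu^{(t)}_{-i}$ the selected index satisfies $D_{h-1}(t,\hat\tau)\le\sigma$ with probability at least $1-\zeta$.
\end{lemma}

\begin{proof}
Call $t'$ {\em far} if $D_{h-1}(t,t')>\sigma$. For a player $i'$, put $f_{t'}(i')=\E_\ell\Hel^2(P^{(t)}_{i',\ell},P^{(t')}_{i',\ell})$. For each far $t'$, fix a repetition $\nu(t')<h$ on which $f_{t'}$ has mean more than $\sigma^2$. Discard $i$ if, for some far $t'$ and some $q$, the average of $f_{t'}$ over $\Lambda_{i,\nu(t'),q}$ is below $\sigma^4/8$. By Lemma~\ref{lem:wiring}(b), we discard at most a $\zeta$ fraction of $\cP_h$.

Let $i$ be a remaining player of a regular pair, and let $t'$ be far. Consider one probe, with signal laws $P,P'$ and tables $\phi,\phi'$ for $t,t'$ respectively. For $Z\sim P$ we have
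\[
\E\sqrt{\frac{\phi'(Z)}{\phi(Z)}}\le\sum_{z\in\Sigma}\sqrt{P(z)\Big(P'(z)+\frac1Q\Big)}\le1-\Hel^2(P,P')+\sqrt{\frac{2\rho}Q}\le1-\Hel^2(P,P')+\frac{\sigma^4}{16H}.
\]
The first step uses $\phi\ge QP$ and $\phi'\le QP'+1$. The second uses $\sqrt{a+b}\le\sqrt a+\sqrt b$ and Cauchy--Schwarz, and the third is the choice of $Q$.

The probes are chosen independently, and by (R2) their signals are independent. If $\hat\tau=t'$, then the product of the tables of $t'$ is at least that of $t$. So Markov's inequality gives
\[
\Pr[\hat\tau=t']\le\prod_{\nu,q}\E\sqrt{\frac{\phi_{t',\nu,q}(Z_{\nu,q})}{\phi_{t,\nu,q}(Z_{\nu,q})}}\le\exp\Big(-s\cdot\frac{\sigma^4}8+Hs\cdot\frac{\sigma^4}{16H}\Big)\le\frac\zeta T .
\]
A union bound over the far components finishes the proof.
\end{proof}

Next we show that the past usually predicts the present. Call $h$ {\em stable} for $t$ if $|B_h(t)|\ge(1-\zeta)|B_{h-1}(t)|$.

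\begin{lemma}[Predicting the present]
\label{lem:stable}
For every $t$, at most $\zeta H$ repetitions are not stable. If $h$ is stable for $t$ and $D_{h-1}(t,\tau)\le\sigma$, then the uniform distributions on $N_h(\tau)$ and on $B_h(t)$ are within total variation distance $\zeta$.
\end{lemma}

\begin{proof}
The size of $B_h(t)$ starts at $T$, never increases, and stays at least $1$. Each unstable repetition multiplies it by less than $e^{-\zeta}$. So there are at most $\zeta^{-1}\ln T\le\zeta H$ of them. For the second claim, the triangle inequality gives $B_h(t)\subseteq N_h(\tau)\subseteq B_{h-1}(t)$, so $B_h(t)$ contains at least a $1-\zeta$ fraction of $N_h(\tau)$.
\end{proof}

It remains to show that a good prediction earns a good score. Let $G_i(t,t')$ be the expected score of $i$ when the others follow $\mu^{(t)}$ and $i$ moves $o_i(t',r)$ for an independent uniform row $r$.

\begin{lemma}[Score in the gadget]
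\label{lem:gadget}
For all $h,t,t'$ there are numbers $g_i(t,t')\le3$, $i\in\cP_h$, such that $G_i(t,t')\ge g_i(t,t')$ whenever the pair of $i$ is regular, and
\[
\E_{i\in\cP_h}\,g_i(t,t')\ \ge\ \frac\theta8\Big(\reg\big(x^{(t,h)}\big)-\theta\Big)-4d_h(t,t').
\]
\end{lemma}

\begin{proof}
Write $x,P,\pi$ for the quantities of component $t$ in repetition $h$, and $x',P',\pi'$ for those of $t'$. Let $\delta_i$ be the total variation distance between $\pi_i$ and the uniform distribution. For a player $i$ of block $j$ and a vertex $v=(j,r,\ell)$, put $x^i_v=\min\{1,\rho P_{i,\ell}(r,1)\}$. Thus $x^i_v=x_v$ when $i$ is Alice. Checking the two cases of the minimum gives
\begin{equation}
\label{eq:round}
\Big|P_{i,\ell}(r,1)-\frac{x^i_v}\rho\Big|+\Big|P_{i,\ell}(r,0)-\frac{1-x^i_v}\rho\Big|=\Big|\pi_i(r)-\frac1\rho\Big| .
\end{equation}
For $u=(j',r',\ell')$, let $e(u)=|\pi_{(h,j',\Al)}(r')-1/\rho|$. Define
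\[
e_{j,r}=\min\Big\{1,\sum_\ell\sum_{u\sim(j,r,\ell)}e(u)\Big\},\qquad e_j=\E_{r\in[\rho]}\,e_{j,r}.
\]
Every vertex has at most $\Delta$ neighbors and $\Delta L/\rho=\theta\le1/4$, so
\begin{equation}
\label{eq:e}
\E_j\,e_j\le\frac\Delta{J\rho}\sum_ue(u)=2\theta\,\E_j\,\delta_{(h,j,\Al)}\le4\theta\,\E_{i\in\cP_h}\delta_i\le\E_{i\in\cP_h}\delta_i .
\end{equation}

Now let $i$ belong to a regular pair $(h,j)$. We bound the terms of \eqref{eq:score} in turn.

\emph{The value of a fixed move.} Fix $(r,\beta)$. Each neighbor $u$ of the row is either uncovered, or covered with bit $0$, or covered with bit $1$. By (R1) and (R2) these states are independent. Replace them by independent {\em ideal} states, in which $u$ is covered with probability $1/\rho$ and then has bit $1$ with probability $x_u$. By \eqref{eq:round}, this changes $\E\,\val(r,\beta)$ by at most $e_{j,r}$.

With ideal states, the sum inside $\val$ has expectation $\theta\,\E_\ell U_{(j,r,\ell)}(\beta_\ell,x)$. If $N$ neighbors are covered, the truncation at $1$ loses at most $\binom N2$, and $\E\binom N2\le(\Delta L/\rho)^2/2=\theta^2/2$. Hence
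\begin{equation}
\label{eq:value}
-e_{j,r}-\frac{\theta^2}2\ \le\ \E\,\val(r,\beta)-\theta\,\E_\ell U_{(j,r,\ell)}(\beta_\ell,x)\ \le\ e_{j,r}.
\end{equation}

\emph{The value of $i$.} Let $\xi_v=\frac1\Delta\sum_{u\sim v}|x_u-x'_u|$. A best response of $v$ to $x'$ is within $2\xi_v$ of optimal against $x$. Write $\E_{v\in j}$ for the average over block $j$. Averaging \eqref{eq:value} over the uniform row gives
\[
\E\,\val(r,\beta)\ge\theta\,\E_{v\in j}\Big[\max_bU_v(b,x)-2\xi_v\Big]-e_j-\frac{\theta^2}2 .
\]

\emph{The value of $\bar\imath$.} By (R2), the move of $\bar\imath$ is independent of the states of the neighbors. Therefore
\begin{align*}
\E\,\val(\bar r,\bar\beta)&\le\theta\,\E_\ell\sum_{r,b}P_{\bar\imath,\ell}(r,b)\,U_{(j,r,\ell)}(b,x)+\sum_r\pi_{\bar\imath}(r)\,e_{j,r}\\
&\le\theta\Big(\E_{v\in j}U_v(x^{\bar\imath}_v,x)+2\delta_{\bar\imath}\Big)+e_j+\delta_{\bar\imath}\ \le\ \theta\,\E_{v\in j}U_v(x^{\bar\imath}_v,x)+e_j+2\delta_{\bar\imath}.
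\end{align*}
The first step is \eqref{eq:value}. The second uses \eqref{eq:round} and the fact that $U_v$ and $e_{j,r}$ lie in $[0,1]$.

\emph{The guesses.} The last bracket of \eqref{eq:score} has mean zero, because $r$ is uniform and independent of $\bar S$. The first bracket has mean
\[
\pi_{\bar\imath}(S)-\frac{|S|}\rho\ \ge\ \pi'_{\bar\imath}(S)-\frac{|S|}\rho-\TV(\pi_{\bar\imath},\pi'_{\bar\imath})\ \ge\ \delta_{\bar\imath}-2\TV(\pi_{\bar\imath},\pi'_{\bar\imath}),
\]
since $\pi'_{\bar\imath}(S)-|S|/\rho$ is the distance of $\pi'_{\bar\imath}$ from uniform.

Adding up, $G_i(t,t')$ is at least
\[
g_i(t,t'):=\frac\theta4\,\E_{v\in j}\Big[\max_bU_v(b,x)-U_v(x^{\bar\imath}_v,x)-2\xi_v\Big]-\frac{\theta^2}8+\frac{\delta_{\bar\imath}-e_j}2-2\TV(\pi_{\bar\imath},\pi'_{\bar\imath}).
\]
We take this formula as the definition of $g_i$ for all players, regular or not. Clearly $g_i\le3$.

Finally we average over $i\in\cP_h$. The difference $\max_bU_v(b,x)-U_v(x^{\bar\imath}_v,x)$ is always nonnegative, and over the half of the players whose partner is Alice it averages to $\reg(x)$. So it contributes at least $\theta\,\reg(x)/8$. The term $\delta_{\bar\imath}-e_j$ has nonnegative average by \eqref{eq:e}. For the remaining terms, let $\kappa=\E_{i,\ell}\TV(P_{i,\ell},P'_{i,\ell})\le\sqrt2\,d_h(t,t')$. The row is part of every signal, so $\E_i\TV(\pi_i,\pi'_i)\le\kappa$. By \eqref{eq:profile},
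\[
\E_v\,\xi_v\le\E_u|x_u-x'_u|\le\E_{j,\ell}\sum_r\big|P_{(h,j,\Al),\ell}(r,1)-P'_{(h,j,\Al),\ell}(r,1)\big|\le4\kappa .
\]
These two terms cost at most $(2\theta+2)\kappa\le4d_h(t,t')$ in total.
\end{proof}

\subsection{Reduction}

The reduction computes the profiles $x^{(t,h)}$ for all $t\in[T]$ and $h\in[H]$, and returns the one with the least regret.

\begin{lemma}
\label{lem:reduction}
There are $t$ and $h$ with $\reg(x^{(t,h)})\le2\theta$.
\end{lemma}

\begin{proof}
Suppose not. Fix $t$, and let $h$ be stable for $t$. Consider a player $i\in\cP_h$ who belongs to a regular pair and has the property of Lemma~\ref{lem:learn}.

When $i$ plays $a_i^\dagger$ against $\mu^{(t)}_{-i}$, it moves $o_i(t^*,r)$, where $t^*=\hat\tau^*$ is uniform on $N_h(\hat\tau)$. The index $t^*$ depends only on $i$'s random choices other than $r$, and on the actions of the descendants of $i$. By (R2), it is independent of $r$ and of the moves of the other roots. Hence the expected score of $i$ is $\E\,G_i(t,t^*)$. By Lemmas~\ref{lem:learn} and~\ref{lem:stable}, the law of $t^*$ is within total variation distance $2\zeta$ of uniform on $B_h(t)$. Since $|G_i|\le3$, we get
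\begin{equation}
\label{eq:dev}
F_i\big(a_i^\dagger,\mu^{(t)}_{-i}\big)\ge\E_{t'\in B_h(t)}\,g_i(t,t')-12\zeta .
\end{equation}
For every other player of $\cP_h$, \eqref{eq:dev} holds with an extra loss of $6$, because $F_i\ge-3$ and $g_i\le3$.

Let $\alpha_h$ be the fraction of pairs in repetition $h$ that are not regular. We average over $\cP_h$ and apply Lemma~\ref{lem:gadget}, using $\reg(x^{(t,h)})>2\theta$ and $d_h(t,t')\le\zeta$ on $B_h(t)$:
\[
\E_{i\in\cP_h}F_i\big(a_i^\dagger,\mu^{(t)}_{-i}\big)\ge\frac{\theta^2}8-4\zeta-12\zeta-6(\alpha_h+\zeta).
\]
If $h$ is not stable, the left side is still at least $-3\ge\theta^2/8-4$. At most a $\zeta$ fraction of the repetitions are not stable, and $\E_h\alpha_h\le\zeta$ by Lemma~\ref{lem:wiring}(a). So, averaging over all players of $\Gamma$,
\[
\E_i\,F_i\big(a_i^\dagger,\mu^{(t)}_{-i}\big)\ge\frac{\theta^2}8-32\zeta=\frac{\theta^2}{16}.
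\]
This holds for every $t$, and $a_i^\dagger$ does not depend on $t$. Therefore $\E_iF_i(a_i^\dagger,\mu_{-i})\ge\theta^2/16$. On the other hand $\E_iF_i(\mu)=0$, because the scores of partners cancel. Some player can thus raise its score by $\theta^2/16$, and its utility by $\theta^2/96>\eps$. This contradicts the assumption that $\mu$ is an $\eps$-CCE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We first bound the size of $\Gamma$. An action consists of at most $Hs$ probes of $O(\log T)$ bits each, at most $THs$ tables of $O(\rho\log T)$ bits each, and $T$ moves of $O(\rho)$ bits each. Hence
\[
T\le\log n=O(T\rho\log^7T)=O(T^2\log^{2c+15}T).
\]
In particular $\sqrt{\log n}/(\log\log n)^{C}\le T$ for $C=c+8$ and large $m$. The number of players is $k=2Hm/(\rho L)$. It satisfies $k\le m=T^{O(\log T)}=(\log n)^{O(\log\log n)}$, and
\[
k\log n=O\Big(\frac{mT\log^8T}L\Big)=O\Big(\frac{m\log^4m}{\log^{c+4}m}\Big)=O\Big(\frac m{\log^cm}\Big).
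\]

Each payoff can be computed in time $\poly(m)$, so $\Gamma$ can be written down in time $2^{O(m/\log^cm)}$. Suppose a polynomial-time algorithm as in the theorem existed. On $\Gamma$ it would return, within time $2^{O(m/\log^cm)}$, an $\eps$-CCE with at most $T$ components. We repeat a component with weight zero to have exactly $T$. Enumerating all $n^k$ action profiles, we compute every $x^{(t,h)}$ within the same time bound.

By Lemmas~\ref{lem:wiring} and~\ref{lem:reduction}, with constant probability one of these profiles has regret at most $2\theta$. Regret can be checked, so repetition amplifies the success probability. This contradicts Hypothesis~\ref{hyp}.
\end{proof}

\section{Efficient algorithm for normal-form game}
\label{sec:upper}

We now prove Theorem~\ref{thm:ub}; the notation of Section~\ref{sec:lower} is no longer in force. Set
\[
\eta=\sqrt{\eps\ln n},\qquad s=\lceil2\eta/\eps\rceil,\qquad R=\lceil e^\eta\ln(4ks)\rceil,\qquad T=\big\lceil4\sqrt{\ln n}/\eps^{3/2}\big\rceil .
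\]
The assumption on $\eps$ gives $\eta\ge8/\eps$. For a product distribution $x=(x_1,\dots,x_k)$ and a positive probability vector $w$ on $[k]\times[n]$, define
\[
g_{i,a}(x)=u_i(a,x_{-i})-u_i(x),\qquad\Phi_w(x)=\sum_{i,a}w_{i,a}\,e^{\eta g_{i,a}(x)},\qquad p_i(a)=\frac{w_{i,a}}{\sum_{a'}w_{i,a'}} .
\]
Algorithm~\ref{algo:main} keeps one weight for each player and deviation. In each iteration it searches for a profile under which the total weight grows slowly.

\begin{algorithm}[!htbp]
\caption{Large-step MWU}
\label{algo:main}
\begin{algorithmic}[1]
\State $w_{i,a}\gets1/(kn)$ for all $i\in[k]$ and $a\in[n]$
\For{$t=1,\dots,T$}
\Repeat
\State For each $i\in[k]$ and $q\in[s]$, draw a pool of $R$ independent actions from $p_i$
\State Try all $R^{ks}$ ways of selecting one action $b_{i,q}$ from each pool
\State For each selection, let $\hat x_i$ be the empirical distribution of $b_{i,1},\dots,b_{i,s}$
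\Until{some selection has $\Phi_w(\hat x)\le4e^{\eta^2/(2s)}$}
\State Play that profile, $x^{(t)}\gets\hat x$
\State $w_{i,a}\gets w_{i,a}\,e^{\eta g_{i,a}(x^{(t)})}/\Phi_w(x^{(t)})$ for all $i$ and $a$
\EndFor
\end{algorithmic}
\end{algorithm}

We first find a profile that does not increase the total weight and is close to the current weights. It is a logit equilibrium \cite{MP95} with priors $p_i$.

\begin{lemma}[Fixed point]
\label{lem:logit}
For every $w$ there is a product distribution $x$ with $\Phi_w(x)\le1$ and $x_i(a)\le e^\eta p_i(a)$ for all $i$ and $a$.
\end{lemma}

\begin{proof}
By Brouwer's theorem there is an $x$ with $x_i(a)=p_i(a)e^{\eta u_i(a,x_{-i})}/Z_i$ for all $i$ and $a$, where $Z_i$ is the normalizing constant. Utilities lie in $[0,1]$, so $Z_i\ge1$ and $x_i\le e^\eta p_i$. Moreover $0\le\mathrm{KL}(x_i\|p_i)=\eta u_i(x)-\ln Z_i$. Hence
\[
\sum_ap_i(a)\,e^{\eta g_{i,a}(x)}=Z_i\,e^{-\eta u_i(x)}\le1
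\]
for each $i$, and $\Phi_w(x)$ is a convex combination of these numbers.
\end{proof}

\begin{lemma}[Sampling]
\label{lem:sample}
Let $x$ be a product distribution. Draw $b_{i,q}\sim x_i$ independently for $i\in[k]$ and $q\in[s]$, and let $\hat x_i$ be the empirical distribution of $b_{i,1},\dots,b_{i,s}$. Then $\E\,\Phi_w(\hat x)\le e^{\eta^2/(2s)}\Phi_w(x)$.
\end{lemma}

\begin{proof}
We use Hoeffding's argument for $U$-statistics \cite{Hoe63}. Fix $i$ and $a$, and let $f(b)=u_i(a,b_{-i})-u_i(b)\in[-1,1]$ for $b\in[n]^k$. With the second indices taken modulo $s$,
\[
g_{i,a}(\hat x)=\E_{y\in[s]^k}\ \frac1s\sum_{q\in[s]}f(b_{1,q+y_1},\dots,b_{k,q+y_k}).
\]
For fixed $y$, the $s$ summands are independent with mean $g_{i,a}(x)$. Jensen's inequality over $y$, followed by Hoeffding's lemma, gives $\E\,e^{\eta g_{i,a}(\hat x)}\le e^{\eta g_{i,a}(x)+\eta^2/(2s)}$. Multiply by $w_{i,a}$ and sum.
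\end{proof}

\begin{lemma}[Search]
\label{lem:pool}
With probability at least $1/2$ over the pools, some selection has $\Phi_w(\hat x)\le3e^{\eta^2/(2s)}$.
\end{lemma}

\begin{proof}
Let $x$ be as in Lemma~\ref{lem:logit}. For the analysis only, mark each entry $b$ in the pools of player $i$ independently with probability $x_i(b)/(e^\eta p_i(b))\le1$. An entry is marked with overall probability $e^{-\eta}$, and given that it is marked, it has law $x_i$.

A pool has no marked entry with probability at most $\exp(-Re^{-\eta})\le1/(4ks)$. So with probability at least $3/4$ every pool has one. Conditioned on this event, the first marked entries of the pools are independent, with laws $x_i$. By Lemma~\ref{lem:sample} and Markov's inequality, they form the required selection with conditional probability at least $2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $\mu$ be the uniform mixture of $x^{(1)},\dots,x^{(T)}$. Every final weight is at most $1$, and every normalizing factor is at most $4e^{\eta^2/(2s)}$. So for all $i$ and $a$,
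\[
\frac1{kn}\exp\Big(\eta\sum_{t\in[T]}g_{i,a}(x^{(t)})\Big)\le\Big(4e^{\eta^2/(2s)}\Big)^T .
\]
Taking logarithms,
\[
u_i(a,\mu_{-i})-u_i(\mu)=\frac1T\sum_{t\in[T]}g_{i,a}(x^{(t)})\le\frac{\ln(kn)}{\eta T}+\frac{\ln4}\eta+\frac\eta{2s}\le\frac\eps2+\frac\eps4+\frac\eps4 .
\]
The last step uses $k\le n$, $\eta\ge8/\eps$ and the choices of $T$ and $s$. Thus $\mu$ is an $\eps$-CCE.

By Lemma~\ref{lem:pool}, each iteration draws the pools $O(1)$ times in expectation. We have $k,s\le n$ and $\ln n=\eta^2/\eps\le\eta^3$, so $\ln R=\eta+O(\ln\ln n)=O(\eta)$. The number of selections is therefore
\[
R^{ks}=\exp\big(O(k\eta^2/\eps)\big)=n^{O(k)},
\]
and each is evaluated in polynomial time.

Finally, the weights are a function of the rational numbers $\sum_tg_{i,a}(x^{(t)})$, so rounding errors do not accumulate. It suffices to sample from $p_i$ within total variation distance $1/(10ksR)$ and to evaluate $\Phi_w$ within one percent. The gap between the constant $3$ in Lemma~\ref{lem:pool} and the constant $4$ in the algorithm absorbs the latter error.
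\end{proof}

\appendix
\section{Missing proof from Section~\ref{sec:lower}}
\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:wiring}]
(a) By Markov's inequality, it suffices to show that a fixed pair $(h,j)$ is regular with probability $1-o(1)$. A block has $b=\rho L=m^{o(1)}$ vertices, so $J=m^{1-o(1)}$.

For (R1), two random distinct vertices are within graph distance $2$ with probability at most $\Delta^2/(m-1)$. So, except with probability $b^2\Delta^2/(m-1)$, no two vertices of block $j$ are that close. In that case the at most $\Delta b$ edges at the block lead to distinct vertices outside it. Given the contents of block $j$, any two of these share a block with probability at most $b/(m-b)$. Thus (R1) fails with probability $O(b^3/m)=o(1)$.

For (R2), there are at most $2+\Delta b\le T^3$ roots. Each player has fewer than $HsW\le T^2-1$ children, and the depth is less than $H$. So the forest has at most
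\[
T^{2H+3}\le2^{3\zeta^{-2}\log^2T}\le m^{1/4}
\]
nodes. Reveal the entries of the watch lists one at a time, and stop at the first repeated player. Each new entry is uniform among $2J$ players, so it repeats an earlier one with probability at most $m^{1/4}/(2J)$. Thus (R2) fails with probability at most $m^{1/2}/(2J)=o(1)$.

(b) Fix $\nu<h$ and $q$, and let $X\subseteq\cP_\nu$ have density at least $\sigma^2/2$. Say that $i\in\cP_h$ {\em misses} $X$ if less than a $\sigma^2/4$ fraction of the entries of $\Lambda_{i,\nu,q}$ lie in $X$. By the Chernoff bound this has probability at most $e^{-W\sigma^2/16}$, independently for different $i$.

A fixed set of at least $2J\zeta/(Ts)$ players therefore all miss $X$ with probability at most
\[
\exp\Big(-\frac{2J\zeta}{Ts}\cdot\frac{W\sigma^2}{16}\Big)\le e^{-6J}.
\]
There are at most $2^{4J}$ choices of the two sets, and at most $H^2s$ choices of $(\nu,h,q)$. So with probability $1-o(1)$, every such $X$ is missed by less than a $\zeta/(Ts)$ fraction of $\cP_h$.

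Now let $f:\cP_\nu\to[0,1]$ have mean at least $\sigma^2$. The set $X=\{f\ge\sigma^2/2\}$ has density at least $\sigma^2/2$. If $i$ does not miss $X$, then the average of $f$ over $\Lambda_{i,\nu,q}$ is at least $(\sigma^2/4)(\sigma^2/2)=\sigma^4/8$.
\end{proof}

\end{document}
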